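# Front selection in the Fisher equation with long transport memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fisher equation with Cattaneo's flux law has no smooth subsonic front once the product of the growth rate $k$ and the relaxation time $\tau$ reaches one. We determine its long-time behavior throughout the range $k\tau\ge1$, for every uniformly concave monostable source. Every admissible localized population converges to a pair of exact sonic fronts. Their positions are fixed by the edges of the initial support, with no logarithmic delay. The data need not be small, smooth or monotone. For data with a jump or a power law at the edges we also find the rate. It is exponential when $k\tau>1$, and our exponent is optimal for the logistic source. When $k\tau=1$, steep data give an advance $4/t$, and data vanishing to order $\alpha>1$ give a delay $(\alpha-1)^2\ln^2t/(2t)$.

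*Introduction*: Fisher's equation couples logistic growth to Fickian diffusion. If the flux needs a time $\tau$ to respond to a gradient, the equation becomes hyperbolic, and signals travel at the finite speed $w=\sqrt{D/\tau}$. For $k\tau<1$ the slowest front is smooth and has speed $2\sqrt{kD}/(1+k\tau)<w$ [1,2]. Kar, Banik and Ray [3] proposed a closed-form front. From numerical and asymptotic evidence they concluded that traveling waves exist only below a critical reaction strength.

Bouin, Calvez and Nadin [4] later showed that for $k\tau\ge1$ the slowest front travels at speed $w$ and has a corner or a jump (see also [5]). They proved its linear stability in a weighted space and observed its selection numerically. Their nonlinear stability theorem is local and requires $k\tau<1$. Henderson and Souganidis [6] proved the bound $0\le u\le2$. For a kinetic model with truncated logistic source they located the front up to $o(t)$, obtaining only $\liminf u\ge1$ behind it when $k\tau>1$. Branching run-and-tumble particles lead to a different nonlinearity with a step datum. For that model, Lacroix-A-Chez-Toine and Miron [7] found by asymptotic arguments an undelayed front, with an edge amplitude of order $1/t$ at the transition.

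Here we prove global selection and nonlinear stability of the sonic front for all $k\tau\ge1$, with sharp rates. There are two difficulties. The system does not in general preserve order, and the damping at the leading edge vanishes when $k\tau=1$.

*Fisher equation with finite memory transport*: Cattaneo's law and the population balance read $\tau\mathcal J_t+\mathcal J=-Du_x$ and $u_t+\mathcal J_x=kf(u)$. Measure time in units of $1/k$ and length in units of $w/k$, and put $j=\mathcal J/w$ and $\beta=1/(k\tau)$. Then

$$u_t+j_x=f(u),\qquad j_t+u_x=-\beta j. \tag{1}$$

Eliminating $j$ gives the equation of [3],

$$u_{tt}+[\beta-f'(u)]u_t=u_{xx}+\beta f(u). \tag{2}$$

We assume $0<\beta\le1$ and

$$f\in C^2[0,2],\quad f(0)=f(1)=0,\quad f'(0)=1,\quad -M\le f''\le-m<0 .$$

After scaling and extension to $[0,2]$, this includes every source treated in [4].

The profile proposed in [3] for $f=u(1-u)$ does not solve (2). It has the form $u=y^2$ with $y=[1+e^{b(x-vt-x_0)}]^{-1}$ and $bv\ne0$. The term $2uu_t=4bv\,y^4(1-y)$ has degree five in $y$, and all other terms have degree at most four.

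With $p=u+j$, $q=u-j$ and $\partial_\pm=\partial_t\pm\partial_x$, Eq. (1) becomes

$$\partial_+p=G(p,q),\quad \partial_-q=G(q,p),\qquad G(p,q)=f\Big(\frac{p+q}2\Big)-\frac\beta2(p-q). \tag{3}$$

Solutions are bounded Borel functions that satisfy (3) in integrated form along characteristics.

We recall the sonic front of [4]. Let $\theta\in[0,1)$ be the largest root of $f(\theta)=\beta\theta$. For $s>0$ define

$$s=\int_\theta^{U(s)}\frac{\beta-f'(z)}{\beta f(z)}\,dz,\qquad J=\frac{f(U)}\beta,\qquad P=U+J,\qquad Q=U-J, \tag{4}$$

and let all four functions vanish for $s\le0$. Then $G(P,Q)=0$, $2Q'=G(Q,P)=2f(U)$ and $Q(0+)=0$. Hence $(P,Q)(t-x)$ solves (3). For the logistic source,

$$U^{1-\beta}(1-U)^{1+\beta}=(1-\beta)^{1-\beta}\beta^{1+\beta}e^{-\beta s},\qquad U>1-\beta .$$

We shall need the constants

$$\gamma=-f'(1),\qquad \rho=\frac{1-\beta}2,\qquad \kappa_0=\frac{\beta-f'(\theta)}2,\qquad \mu=\frac{\beta\gamma}{\beta+\gamma}.$$

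Note that $2\mu\ge\min(\beta,\gamma)$. By (4), $P'$ and $Q'$ are bounded on $s>0$, and $1-U\le Ce^{-\mu s}$. The letters $C,c$ denote positive constants that may change from line to line.

We call initial data *admissible* if

$$|u_0-1|+|j_0|\le1,\quad\text{that is,}\quad 0\le p_0,q_0\le2, \tag{5}$$

and they vanish outside an interval $(x_-,x_+)$ whose finite endpoints lie in the essential support of $u_0$. We require $x_+<\infty$, and allow $x_-=-\infty$ if $\liminf_{x\to-\infty}u_0>0$. Condition (5) holds whenever $|j_0|\le u_0\le1$. Put

$$s_+=x_++t-x,\qquad s_-=x-x_-+t,\qquad I_t=(x_--t,\,x_++t),\qquad \Omega_\sigma=\{s_\pm\ge\sigma\}.$$

For a $C^1$ shift $\Delta(t)\to0$, define the pair of fronts and the error by

$$u^*=U(s_++\Delta)+U(s_-+\Delta)-1,\qquad j^*=J(s_++\Delta)-J(s_-+\Delta),$$

$$E_\Delta=|u-u^*|+|j-j^*|,\qquad E=E_0 .$$

If $x_-=-\infty$, this is a single front. We say that the data have *order* $\alpha\ge0$ if, just inside each finite endpoint,

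$$u_0\le C|x-x_\pm|^\alpha,\qquad u_0\pm j_0\ge c|x-x_\pm|^\alpha .$$

A step with zero flux has order $0$.

**Theorem.** *Let $k\tau\ge1$ and let the data be admissible. The solution is global, satisfies (5) at all times, and vanishes outside $I_t$. As $t\to\infty$, $E\to0$ uniformly in $\Omega_\sigma$ for every $\sigma>0$. Moreover:*

*(a) Let $k\tau>1$, let the data have order $\alpha$, and put $\omega_*=\min\{\beta,\gamma,\kappa_0,\rho/\alpha\}$, with $\rho/0=\infty$. For each $0<\omega<\omega_*$ there is $\nu\in[0,1)$, with $\nu=0$ if $\alpha=0$, such that*

$$E\le C\,(1+s_+^{-\nu}+s_-^{-\nu})\,e^{-\omega t}\quad\text{on } I_t. \tag{6}$$

*Suppose also that $\gamma\ge\beta$, that $x_-$ is finite, that $\int j_0\ne0$, and that $p_0$ has a left limit other than $2\theta$ at $x_+$. Then*

$$\limsup_{t\to\infty}\,t^{-1}\ln\|E\|_{L^1(I_t)}=-\omega_* . \tag{7}$$

*(b) Let $k\tau=1$. Then $\sup_{I_t}E\to0$. For data of order $\alpha$, this supremum is $O(1/t)$ if $\alpha\le1$ and $O(\ln^2t/t)$ if $\alpha>1$. If $\alpha\ne1$, then $E_\Delta=o(|\Delta|)$ uniformly in each $\Omega_\sigma$, where*

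$$\Delta(t)=\frac4t\quad(\alpha<1),\qquad \Delta(t)=-\frac{(\alpha-1)^2\ln^2t}{2t}\quad(\alpha>1). \tag{8}$$

*(c) The single front is stable under perturbations behind its edge. If $x_-=-\infty$ and $\eta=\sup E(0,\cdot)$ is small, then for all times $E\le C\eta$ when $k\tau>1$, and $E\le C\sqrt\eta$ when $k\tau=1$.*

*A. Reduction to the leading edges*: We use the standard comparison principle for cooperative transport systems. Suppose that bounded functions $Y,Z$ satisfy

$$\partial_+Y\le b_{11}Y+b_{12}Z,\qquad \partial_-Z\le b_{21}Y+b_{22}Z$$

in a region, with bounded coefficients and $b_{12},b_{21}\ge0$. If each is nonpositive where its own characteristics enter the region, then both are nonpositive throughout. This follows from Gronwall's inequality for the supremum of their positive parts.

For $0\le q\le2$ we have $G(0,q)\ge\beta q/2$ and $G(2,q)\le0$. Clip the arguments of $G$ to $[0,2]$. Picard iteration gives a unique global solution of the clipped system, and the two signs keep it in $[0,2]^2$. It therefore solves (3). Finite propagation speed gives the statement about the support.

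On this square, $G_{pq}\ge-M/4$, $G_q\le1$, and $-Mp^2/8\le G(p,0)-\rho p\le-mp^2/8$. With Young's inequality, these give constants $c_0,C_0>0$ such that

$$G(p,0)+q\ \ge\ G(p,q)\ \ge\ G(p,0)+\frac\beta2q-\frac M4pq\ \ge\ c_0q-C_0p^2. \tag{9}$$

Let $a(u,\tilde u)$ be the secant slope of $f$ between the densities of two pairs, and put $\kappa(u,\tilde u)=(\beta-a)/2$. Then

$$G(p,q)-G(\tilde p,\tilde q)=-\kappa\,(p-\tilde p)+(\beta-\kappa)(q-\tilde q). \tag{10}$$

The function $\kappa$ is strictly increasing in each argument, and

$$\kappa(0,\theta)=0,\qquad\kappa(\theta,\theta)=\kappa_0,\qquad \kappa-|\beta-\kappa|=\min(\beta,-a). \tag{11}$$

The two edges are symmetric, so we describe only the right one. There we use the variables $t$ and $s=s_+$, in which $\partial_+=\partial_t$ and $\partial_-=\partial_t+2\partial_s$. Since $q=0$ at $s=0$, we have $q\le C_1s$ for $t\ge s/2$, where $C_1=\max|G|$.

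For data of order $\alpha$ and each fixed $t\ge1$,

$$p\asymp s^\alpha,\qquad q\asymp s^{\alpha+1}\qquad(s\to0+). \tag{12}$$

Indeed, $p_t\ge-2C_0p$, and $\sup_{s'\le s}(p+q)$ grows at most exponentially in time. This gives the first relation. The second follows by integrating (9) along a left-moving characteristic from $s=0$.

**Lemma 1.** *There is $t_0\ge1$ such that, for every $\sigma>0$, we have $p,q\ge\varepsilon_\sigma>0$ in $\Omega_\sigma\cap\{t\ge t_0\}$.*

*Proof.* By (9), $\partial_+p\ge c_0q-2C_0p$, and symmetrically for $q$. Two iterations of Duhamel's formula give

$$p(t,x),\ q(t,x)\ \ge\ c(t)\int(t-|x-y|)_+\,u_0(y)\,dy .$$

Take $t_0\ge1$ longer than every gap in the support of $u_0$. At $t=t_0$ the right side is then bounded below on each $\Omega_\sigma$.

We may assume $\sigma\le1$. For small $\varepsilon$, the pair

$$\big(\varepsilon y,\ (C_0/c_0)\,\varepsilon^2y^2\big),\qquad y=s-d\in[0,1], \tag{13}$$

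is a subsolution of the cooperative system $\partial_+p=c_0q-C_0p^2$, $\partial_-q=c_0p-C_0q^2$. The first equation holds exactly. In the second, $c_0\varepsilon y$ dominates the remaining terms, which are $O(\varepsilon^2y)$.

Comparison on $d=\sigma/2\le s\le\sigma$ bounds $q$ below on the line $s_+=\sigma$ for $t\ge t_0$. Likewise $p$ is bounded below on $s_-=\sigma$. These are the incoming values for $\Omega_\sigma$, where a small constant pair is a subsolution. ∎

For fixed $\sigma>0$ set

$$B(t)=\big|q-Q(\sigma+\Delta)\big|_{s_+=\sigma}+\big|p-Q(\sigma+\Delta)\big|_{s_-=\sigma}+|\Delta'(t)|,$$

omitting the middle term if $x_-=-\infty$.

**Lemma 2.** *There are $\omega,C,t_1>0$ such that, for $T\ge t_1$,*

$$\sup_{s_\pm\ge\sigma}E_\Delta(T,\cdot)\le C\mathcal M,\qquad \mathcal M=e^{-\omega T}+\sup_{t_1\le t\le T}e^{-\omega(T-t)}B(t). \tag{14}$$

*If $E_\Delta\to0$ uniformly in $\Omega_\sigma$, every $0<\omega<\min(\beta,\gamma,\kappa_0)$ is allowed.*

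*Proof.* We have

$$|f(U_1)+f(U_2)-f(U_1+U_2-1)|\le M(1-U_1)(1-U_2).$$

Since $s_++s_->2t$, the pair $p^*=u^*+j^*$, $q^*=u^*-j^*$ solves (3) in $\Omega_\sigma$, for large $t$, with residual $O(e^{-2\mu t}+|\Delta'|)$. Put $Y=|p-p^*|$, $Z=|q-q^*|$ and $\kappa=\kappa(u,u^*)$. Then $E_\Delta=\max(Y,Z)$, and (10) gives

$$\partial_+Y+\kappa Y-|\beta-\kappa|Z\le C(e^{-2\mu t}+|\Delta'|), \tag{15}$$

with the symmetric inequality for $Z$. The incoming lateral values are at most $B+Ce^{-2\mu t}$.

For large $t$ we have $u^*\ge\theta$ and $u\ge\varepsilon_\sigma$ in $\Omega_\sigma$. Also $a(\varepsilon_\sigma,1)<0$. By (11) there are $\omega'>0$, $R>\sigma$ and $t_1\ge R$ such that, for $t\ge t_1$,

$$\kappa\ge\omega'\ \text{ in }\Omega_\sigma,\qquad \kappa-|\beta-\kappa|\ge\omega'\ \text{ in }\Omega_R. \tag{16}$$

If $E_\Delta\to0$, any $\omega'<\min(\beta,\gamma,\kappa_0)$ will do. Fix $0<\omega<\min(\omega',2\mu)$.

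Let $W(s)=e^{K\min(s-R,0)}$. Let $V=\Lambda W$ for $s<R$ and $V=1$ for $s\ge R$. Consider

$$\bar Y=V(s_+)W(s_-)e^{-\omega t},\qquad \bar Z=W(s_+)V(s_-)e^{-\omega t}. \tag{17}$$

Each is Lipschitz along its own characteristics. At most one of $s_\pm$ is below $R$.

In $\Omega_R$, both left sides in (15), evaluated on (17), are at least $(\omega'-\omega)e^{-\omega t}$. Where $s_+<R$, they are at least

$$[(\omega'-\omega)\Lambda-C]\,We^{-\omega t}\quad\text{and}\quad(2K-C\Lambda)\,We^{-\omega t}.$$

The region $s_-<R$ is symmetric. Choose $\Lambda$ large and then $K$ large. All these expressions then exceed $ce^{-\omega t}$. Comparison with $C\mathcal Me^{\omega T}(\bar Y,\bar Z)$ on $[t_1,T]$ proves (14). ∎

It remains to study a thin strip $0<s\le\sigma$. There the pair of fronts differs from the single front $(P,Q)$ by $O(e^{-2\mu t})$.

*B. The discontinuous front, $k\tau>1$*: Now put $Y=|p-P(s)|$, $Z=|q-Q(s)|$ and $\kappa=\kappa(u,U)$. By (11), $\kappa\ge0$. Hence

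$$Y_t\le-\kappa Y+CZ,\qquad Z(t,s)\le C\int_0^sY\Big(t-\frac{s-s'}2,\,s'\Big)ds', \tag{18}$$

where the second inequality holds for $t\ge s/2$.

Fix $0<\rho'<\rho$ and $0<\theta'<\theta$, and put $\kappa'=\kappa(\theta',\theta)>0$. By (9), for $t\ge t_0$,

$$p_t\ge p\,\big[G(p,0)/p-MC_1\sigma/4\big].$$

The ratio $G(p,0)/p$ decreases strictly from $\rho$ at $p=0$ to zero at $p=2\theta$. For small $\sigma$, the bracket therefore exceeds $\rho'$ near $p=0$ and is positive on $[0,2\theta']$. It follows that $p\ge2\theta'$, and so

$$\kappa\ge\kappa',\qquad\text{for } t\ge t_*(s):=C+\frac1{\rho'}\ln\frac2{p(t_0,s)} . \tag{19}$$

This time is finite by Lemma 1.

(i) *Convergence.* Let $Y_\infty(s)$ and $Z_\infty(s)$ be the upper limits as $t\to\infty$. By (18), (19) and Fatou's lemma,

$$Y_\infty\le CZ_\infty,\qquad Z_\infty(s)\le C\int_0^sY_\infty .$$

Gronwall's inequality shows that both vanish. Lemma 2 with $\Delta=0$ now gives $E\to0$ uniformly in $\Omega_\sigma$, for every small $\sigma$.

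(ii) *The rate.* Given $\omega<\omega_*$, choose $\rho'$, $\theta'$ and $\omega_1$ so that $\omega<\omega_1<\kappa'$ and $\nu:=\alpha\omega_1/\rho'<1$. By (12) and (19), for $0\le t'\le t$,

$$\exp\Big(-\int_{t'}^t\kappa\Big)\le e^{\omega_1t_*(s)}e^{-\omega_1(t-t')}\le Cs^{-\nu}e^{-\omega_1(t-t')}.$$

Let $\hat Y(s)$ and $\hat Z(s)$ be the suprema of $e^{\omega t}Y$ and $e^{\omega t}Z$ over $0\le t\le T$. Then (18) gives, uniformly in $T$,

$$\hat Y\le Cs^{-\nu}(1+\hat Z),\qquad\hat Z(s)\le C+C\int_0^s\hat Y .$$

Since $s^{-\nu}$ is integrable, $\hat Z\le C$ and $\hat Y\le Cs^{-\nu}$. Together with the last sentence of Lemma 2, this proves (6).

(iii) *Optimality.* Under the additional hypotheses of (a), suppose that $\|E\|_{L^1}=O(e^{-\omega t})$. We show that $\omega\le\omega_*$.

First, $\int j=e^{-\beta t}\int j_0$, whereas $\int_{I_t}j^*=0$. Thus $\omega\le\beta\le\min(\gamma,2\mu)$.

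Next let $\alpha>0$. By (9), $(p,q)$ is a subsolution of $\partial_+p=\rho p+q$, $\partial_-q=\rho q+p$. The pair $Ce^{(\rho+\varepsilon)t}(s^\alpha,s^{\alpha+1})$ is a supersolution on $s\le\varepsilon$, and by (12) it dominates at $t=1$. Hence $u\le\theta/2$ for $s\le ce^{-(\rho+\varepsilon)t/\alpha}$, where $u^*\ge\theta-o(1)$. Letting $\varepsilon\to0$ gives $\omega\le\rho/\alpha$.

Finally suppose that $\kappa_0<\kappa''<\omega_1<\omega$. We have $p_t\le G(p,0)+C_1\sigma$. So for small $\sigma$ there is $t_1$ such that $\kappa\le\kappa''$ in the strip for $t\ge t_1$. There $Y_t\ge-\kappa''Y-CZ$. Define

$$\check Y(s)=\int_{t_1+s/2}^\infty e^{\omega_1t}Y\,dt,$$

and $\check Z$ likewise. Both belong to $L^1(0,\sigma)$, since $\omega\le2\mu$.

Integrating the lower bound on $Y_t$ gives $(\omega_1-\kappa'')\check Y\le C\check Z$ for almost every $s$. Equation (18) gives $\check Z\le C\int_0^s\check Y$. Hence $\check Y=0$ almost everywhere, and $p(t,0+)=2\theta$ for large $t$.

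However, $p(t,0+)$ solves the shock amplitude equation $\dot p=G(p,0)$ (compare [8]). It starts away from the equilibrium $2\theta$ and cannot reach it in finite time. This contradiction shows that $\omega\le\kappa_0$. With (6), this proves (7).

*C. The critical front, $k\tau=1$*: Here $G(p,q)=q-h(u)$, where $h(u)=u-f(u)$ satisfies $0\le h\le Mu^2/2$. Write $\mathbf z=(p,q)$ and $\mathbf F=(P,Q)$, with inequalities read componentwise. The front $\mathbf F$ is now Lipschitz. With $\ell=2/|f''(0)|$, Eq. (4) gives

$$P'(y)\to\ell,\qquad Q'(y)\sim\ell y/2,\qquad Q(y)\sim\ell y^2/4\qquad(y\to0+). \tag{20}$$

Since $\kappa(1,0)=1/2$, we can fix an arbitrarily small $\sigma_0$ with two properties: $\mathbf F$ increases on $[0,3\sigma_0]$, and $\kappa(u,\tilde u)\le1$ whenever $u\le1+C_1\sigma_0$ and $\tilde u\le U(3\sigma_0)$. By (10), the solution can then be compared with small barriers in the strip $s\le\sigma_0$, $t\ge1$.

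Following the idea of Fife and McLeod [9], we use shifted fronts with a small correction. We put the correction entirely in the flux:

$$\tilde p=P(y)+g,\qquad\tilde q=Q(y)-g,\qquad y=s-d+\delta(t)\ge0 .$$

The residuals in (3) are then exactly

$$R_1=P'\delta'+g_t+g,\qquad R_2=Q'\delta'-g_t-2g_s-g. \tag{21}$$

**Lemma 3.** *In each case below there is $\sigma\in(0,\sigma_0]$ for which the stated bound holds at large times.*

*1. Let $A>4$. Suppose that $0\le d=d(T)\to0$ and $\sup_{1\le t\le T}q(t,d)=o(T^{-2})$, as is true for $d=0$. Then $\mathbf z(T,s)\le\mathbf F(s-d+A/T)+o(1/T)$ for $d\le s\le\sigma$.*

*2. Let $0<A<4$, and let the data have order $\alpha<1$. Then $\mathbf z(T,\sigma)\ge\mathbf F(\sigma+A/T)-o(1/T)$.*

*3. Let $\Gamma(t)>0$ decrease strictly to a limit below $\sigma_0$. Suppose that, for large $t$, $q(t,\Gamma(t))\ge H(t)>0$ and $|\Gamma'|+|H'|\le c_2H$, where $c_2$ is a small constant depending only on $f$. Then $\mathbf z(t,s)\ge\mathbf F(s-\Gamma)-H$ for $0<s\le\sigma$.*

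*Proof.* 1. Choose $4<A_1<A$ and set

$$\delta'=-\delta^2/A,\qquad\delta(t_1)=\delta_0,\qquad g=\ell\delta^2e^{-s}/A_1 .$$

Then

$$R_1=\delta^2\Big[\frac{\ell e^{-s}}{A_1}\Big(1-\frac{2\delta}A\Big)-\frac{P'}A\Big],\qquad R_2\ge\delta^2\Big[\frac{\ell e^{-s}}{A_1}-\frac{Q'}A\Big].$$

If $\delta_0$ and $\sigma$ are small, (20) shows that both are positive and that $\tilde q\ge c\delta^2$ on $d\le s\le\sigma$.

Since $p_t\le C_1\sigma-mp^2/8$, we have $p\le C\sqrt\sigma$ in the strip after some time $t_1(\sigma)$. Also $q\le C_1\sigma$. Reduce $\sigma$, keeping $\delta_0$ fixed, until the barrier dominates at $t_1$. On $s=d$ it dominates $q$ up to time $T$, because $\delta(t)\ge\delta(T)\sim A/T$. Comparison gives the claim.

2. Choose $A<A_1<4$ and set

$$d=T^{-2/(1+\alpha)},\qquad\delta'=-\delta^2/A,\qquad\delta(1)=\varepsilon d^\alpha,\qquad g=\ell\delta^2/A_1 .$$

For small $\varepsilon$ and $\sigma$,

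$$R_1\le\delta^2(\ell/A_1-P'/A)\le0,\qquad R_2\le g\,(2\delta/A-1)\le0,\qquad g\ge Q(\delta).$$

The last inequality gives $\tilde q\le0$ on $s=d$. At $t=1$ we have $\tilde p\le C(s+\varepsilon s^\alpha)$ and $\tilde q\le Cs(s+\varepsilon s^\alpha)$ on $d\le s\le\sigma$. By (12), the barrier starts below the solution if $\varepsilon$ and $\sigma$ are small, independently of $T$. Finally, $Td\to0$ and $Td^\alpha\to\infty$, so $\delta(T)-d=A/T+o(1/T)$.

3. Take $d=0$, $\delta=-\Gamma$ and $g=-He^{-s}$. Both residuals are at most $C|\Gamma'|+|H'|-He^{-s}\le0$. Take $t_2$ large and put $\sigma=\Gamma(t_2)$. All characteristics enter the region $\Gamma(t)\le s\le\sigma$ through the curve $s=\Gamma(t)$. There $\tilde p\le0\le p$ and $\tilde q\le H\le q$, so comparison applies. For $s<\Gamma$ the claim is trivial. ∎

The width $\sigma$ depends on the barrier, but the bounds extend to the fixed width $\sigma_0$. On $\sigma\le s\le\sigma_0$, Lemma 1 gives $0<c\le\kappa\le1$. Since $1-\kappa\ge0$, the positive parts of $\mathbf z-\mathbf F(s+\delta(t))$ satisfy (15) on their own, with right side $C|\delta'|$. So do the negative parts. The barrier $(\Lambda,1)e^{Ks-\omega t}$ from (17) then gives the one-sided version of (14). Consequently, *if $\delta'=o(1/t)$, a one-sided bound at $s=\sigma$ with error $o(1/t)$ holds with error $o(1/t)$ on all of $[\sigma,\sigma_0]$.* We use this in each of the following cases.

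(i) *General data.* Fix $0<d<\sigma_0$. By Lemma 1, part 3 of Lemma 3 applies with $\Gamma=d+1/t$ and $H=t^{-3/2}$. Part 1 with $A=5$ and zero offset gives

$$\mathbf z\le\mathbf F(s+5/t)+o(1/t),\qquad 0<s\le\sigma_0. \tag{22}$$

Thus $\mathbf F(s-d)-o(1)\le\mathbf z\le\mathbf F(s)+o(1)$ in the strip. Since $d$ is arbitrary, $E\to0$ uniformly there. Lemma 2 extends this to $I_t$.

(ii) *Order $\alpha\le1$.* By (12), the subsolution (13) with $d=0$ lies below $\mathbf z$ near the edge at $t=1$. Hence $q\ge cs^2$ there for all $t\ge1$. Part 3 applies with $\Gamma=A/t$ and $H=cA^2/t^2$ once $A$ is large. With (22) and Lemma 2, this gives $E=O(1/t)$.

If $\alpha<1$, let $A\to4$ in parts 1 and 2. We obtain $q(t,\sigma_0)=Q(\sigma_0+4/t)+o(1/t)$. Lemma 2 with $\Delta=4/t$ proves the first case of (8).

(iii) *Order $\alpha>1$.* Put $L(t)=(\alpha-1)^2\ln^2t/(2t)$ and fix $0<\lambda<1$.

For the upper bound, let $\Phi(\zeta)=\cosh\sqrt{2\zeta}$. It satisfies $2\zeta\Phi''+\Phi'=\Phi$, $\Phi''\ge0$ and $1\le\Phi'\le e^{\sqrt{2\zeta}}$. Therefore $C\big(s^\alpha\Phi(ts),\,s^{\alpha+1}\Phi'(ts)\big)$ is a supersolution of $\partial_+p=q$, $\partial_-q=p$. By (12) it dominates $\mathbf z$ near the edge for $t\ge1$. With $d=\lambda^2L(T)$,

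$$\sup_{1\le t\le T}q(t,d)\le Cd^{\alpha+1}T^{\lambda(\alpha-1)}=o(T^{-2}).$$

Part 1 now yields

$$q(t,\sigma_0)\le Q(\sigma_0-\lambda^2L)+O(1/t). \tag{23}$$

For the lower bound, put $r_0=4(\alpha+1)/(1-\lambda)$ and

$$r=\sqrt{2ts+r_0^2},\qquad \underline p=\varepsilon s^\alpha e^{\lambda r},\qquad\underline q=\frac sr\,\underline p,\qquad N=s^{\alpha-1}re^{\lambda r}.$$

For $s\le1$, differentiation gives

$$\partial_+\underline p=\lambda\underline q,\qquad \partial_-\underline q\le\Big[\frac{2(\alpha+1)}r+\lambda\frac{s^2+2ts}{r^2}\Big]\underline p\le\frac{1+\lambda}2\,\underline p .$$

Also $\underline q\le\underline p$, so the density $\underline u$ of this pair satisfies $h(\underline u)\le M\underline p^2/2=M\varepsilon N\underline q/2$. If $M\varepsilon\le1-\lambda$, the pair is a subsolution of (3) wherever $N\le1$. In that region $\underline p\le\varepsilon s$, so it is a small barrier.

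The function $N$ increases in both $t$ and $s$. Characteristics therefore enter $\{N\le1,\ t\ge1\}$ only at $t=1$ or $s=0$. For small $\varepsilon$, (12) and comparison give $\mathbf z\ge(\underline p,\underline q)$ in this region near the edge.

Let $s=S(t)$ be the curve $N=1$. It decreases to zero, and on it $\lambda r+\ln r=(\alpha-1)\ln(1/S)$ and $2tS\sim r^2$. Hence $S\sim L/\lambda^2$ and $S/r\asymp\ln t/t$. On this curve we thus have

$$p\ge c\,\frac{\ln t}t,\qquad q\ge c\,\frac{\ln^2t}{t^2}. \tag{24}$$

Both bounds persist, with smaller constants, on $S(t)\le s\le\sigma$ for small $\sigma$. For $q$ this follows from $\partial_-q\ge-2C_0q$. For $p$ it then follows from $p_t\ge c_0q-C_0p^2$, because a small multiple of the decreasing function $\ln t/t$ is a subsolution.

Now take $\Gamma=L/\lambda^3$, so that $\Gamma-S\asymp L$. Integrating $\partial_-q\ge c_0p-2C_0q$ across this gap gives

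$$q(t,\Gamma(t))\ge H:=c\,\frac{\ln^3t}{t^2}.$$

Since $|\Gamma'|+|H'|=o(H)$, part 3 applies, and

$$\mathbf z\ge\mathbf F(s-L/\lambda^3)-o(1/t),\qquad0<s\le\sigma_0. \tag{25}$$

Equations (22), (25) and Lemma 2 give $E=O(L)$. Letting $\lambda\to1$ in (23) and (25) gives $q(t,\sigma_0)=Q(\sigma_0-L)+o(L)$. Lemma 2 with $\Delta=-L$ completes the proof of (b).

*D. Stability of the single front*: In part (c) the reference front is an exact solution, so (15) has no residual.

Let $\beta<1$. As long as $\sup E$ stays below a fixed small constant, (16) holds with $\sigma=0$ from time zero. There is no incoming error at $s=0$. The barrier (17), with $\omega=0$, gives $E\le C\eta$ during that time. By (15), $\sup E$ grows by at most a factor $e^{Ct}$ over a time $t$. For small $\eta$ the bound therefore continues for all times.

Let $\beta=1$. By (20) and $\mathbf z\ge0$, at $t=0$ we have

$$\mathbf F(s-C\sqrt\eta)\le\mathbf z\le\mathbf F(s+C\sqrt\eta),\qquad 0<s\le\sigma_0 .$$

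Both bounds are exact solutions. Since $q\le\eta+C_1s$, comparison in the strip is valid from time zero and preserves them. The preceding argument, applied to $s\ge\sigma_0$ with incoming error $C\sqrt\eta$, gives $E\le C\sqrt\eta$. This completes the proof of the theorem. ∎

*Conclusions*: At and beyond the critical reaction strength $k=1/\tau$, the exact front (4) attracts every admissible solution. Its position is read off from the initial support, without the logarithmic delay of the classical Fisher equation [10]. For the logistic source, $\gamma=1\ge\beta$ and $\kappa_0=\rho$. The optimal relaxation rate in the original units is therefore

$$\min\Big\{\frac1\tau,\ \frac{k-1/\tau}{2\max(1,\alpha)}\Big\}.$$

For steps and fixed $k$, it is largest at $k\tau=3$. At $k\tau=1$, the right-hand level $u=u_1\in(0,1)$ lies at

$$x=x_++t-U^{-1}(u_1)+\Delta(t)\,[1+o(1)],$$

where the correction (8) is independent of the source $f$. For the borderline order $\alpha=1$ we obtain the bound $O(1/t)$ but no coefficient.
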